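\documentclass[11pt, a4paper, twoside]{amsart}

\usepackage{amsthm, amsmath, amssymb, times}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\expec{{\mathbb E}}
\def\bra{\langle}
\def\cet{\rangle}
\def\Was{{\mathcal W}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Which convex regularization methods are MAP estimates?]{Which convex regularization methods are maximum a posteriori estimates in infinite dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

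\begin{abstract}
Variational regularization with a penalty $J$ is commonly read as maximum a posteriori (MAP) estimation under a prior with formal density $\exp(-J)$. In infinite dimensions this reading has been justified for particular families of priors. Here we start from the penalty and ask whether a suitable prior exists at all. We treat arbitrary convex penalties and convex (log-concave) priors.

On a Hilbert space the answer is an exact criterion. There is a convex prior whose MAP estimates, defined by small balls, are the regularized solutions if and only if the bounded sublevel sets of $J$ have square summable Kolmogorov widths. The same condition characterizes the lower semicontinuous Onsager--Machlup functionals of convex measures. For generalized MAP estimates no condition is needed. Every lower semicontinuous convex penalty on a separable Banach space is realized by a convex prior, which can be chosen equivalent to any given non-degenerate Gaussian measure and arbitrarily close to it in total variation distance.

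As examples we find the sharp range of spaces for Besov penalties and construct a convex prior for total variation regularization whose discretized MAP and conditional mean estimates both have the correct limits. We also show that no convex prior on $L^2$ turns all total variation regularized solutions into MAP estimates in the original sense.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ill-posed inverse problems are usually stabilized in one of two ways. The variational approach minimizes a functional $\Phi+J$, where $\Phi$ measures the data misfit and $J$ penalizes undesirable features. The Bayesian approach places a prior distribution $\lambda$ on the unknown and studies the posterior, which is proportional to $\exp(-\Phi)\lambda$. In finite dimensions the maximum a posteriori (MAP) estimate links the two. Each coercive convex penalty with full-dimensional domain defines a log-concave prior density proportional to $\exp(-J)$, and the posterior density is maximal exactly at the regularized solutions \cite{BL14}.

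In a function space the expression $\exp(-J(u))\,du$ has no meaning, and discretization need not give it one. Lassas and Siltanen \cite{LS04} showed that no scaling of the discrete total variation prior yields meaningful limits for both the MAP and the conditional mean (CM) estimate. Which penalties, then, belong to an infinite-dimensional prior? And if a penalty does, how much does it tell us about that prior?

These questions became precise when Dashti, Law, Stuart and Voss \cite{DLSV} defined MAP estimates by small ball probabilities. The theory since then has gone from the prior to the penalty. For Gaussian priors the penalty is half the squared Cameron--Martin norm \cite{DLSV,Kr,KW,La}. Helin and Burger \cite{HB} introduced weak MAP estimates and characterized them variationally for convex priors with continuous logarithmic derivatives. Besov and other product priors are treated in \cite{ABDH,AKLS2}, and angular Gaussian priors in \cite{LST}. Clason, Helin, Kretschmann and Piiroinen \cite{CHKP} introduced generalized MAP estimates in order to handle uniform priors. The competing definitions are classified in \cite{KLS}.

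In this paper we go from the penalty to the prior. We stay within the class of convex measures used in \cite{HB}, and assume no differentiability, symmetry or product structure. There are two main results.

The first, Theorem \ref{thm:universal}, says that \emph{every} lower semicontinuous convex penalty $J$ on a separable Banach space has a convex prior whose generalized MAP estimates are exactly the minimizers of $\Phi+J$. The prior does not depend on the forward map or the data. Moreover, it can be chosen arbitrarily close in total variation distance to any given Gaussian or Besov prior. The reason is that, in high dimensions, the potential of a convex measure near its centre lies far below its typical value. We can therefore raise it there to any convex shape while moving almost no mass.

The second, Theorem \ref{thm:main}, says that on a Hilbert space the same can be achieved for MAP estimates in the sense of \cite{DLSV}, or for weak MAP estimates, \emph{if and only if}
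\begin{equation}\label{eq:criterion}
\sum_{n=1}^\infty d_n(K)^2<\infty .
\end{equation}
Here $K$ is a sublevel set of $J+\norm{\cdot}$ and $d_n$ is the Kolmogorov width. For a coercive quadratic penalty this is the trace class condition for a Gaussian covariance. Thus \eqref{eq:criterion} extends that condition to all convex penalties. The harder half is necessity, which is a new restriction on the small balls of an arbitrary convex measure. Its proof combines transport inequalities with a counting argument.

Let us mention the closest earlier work. Multiplying a Gaussian prior by $\exp(-J)$, as in the TV-Gaussian prior of \cite{YHL}, leads to the sum of $J$ and the Cameron--Martin term rather than to $J$ itself. In \cite{DDEHS} perimeter regularization arises as a $\Gamma$-limit along a family of priors. It is known that measures which are close in total variation distance can have distant modes \cite{AKLS1}, and that a weak mode need not be a strong one \cite{LiS}. Our construction shows that both phenomena occur among convex measures. In the proof of necessity we borrow Maurey's use of the Pr\'ekopa--Leindler inequality \cite{Ma,BoLe}, and the comparison of widths with determinants that is familiar from greedy algorithms \cite{DPW}. The principle that near equality in the Brunn--Minkowski inequality makes two measures nearly translates of each other is studied in \cite{EK}.

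Section \ref{sec:prelim} fixes the setting and collects the known tools. In Section \ref{sec:construction} we construct priors with prescribed MAP estimates. The restriction on widths is proved in Section \ref{sec:widths}, and Section \ref{sec:hilbert} completes the characterization. Sections \ref{sec:besov} and \ref{sec:tv} apply the results to Besov and total variation penalties.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an infinite-dimensional separable real Banach space and $B_\epsilon(u)$ is the open ball with centre $u$ and radius $\epsilon$. Given a prior $\lambda$ and a continuous potential $\Phi:X\to[0,\infty)$, the posterior is
\begin{equation}\label{eq:posterior}
\mu(du)\propto \exp(-\Phi(u))\,\lambda(du).
\end{equation}
The standard case is the inverse problem $m=A(u)+e$ with standard Gaussian noise $e\in\R^M$, for which $\Phi(u)=\frac12|A(u)-m|^2$.

\begin{definition}
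Let $M^\epsilon=\sup_{u\in X}\mu(B_\epsilon(u))$. A point $\hat u\in X$ is
\begin{itemize}
\item[(1)] a \emph{MAP estimate} if $\mu(B_\epsilon(\hat u))/M^\epsilon\to1$ as $\epsilon\to0$;
\item[(2)] a \emph{weak MAP (wMAP) estimate} if $\hat u\in\supp(\mu)$ and
\[
\limsup_{\epsilon\to0}\frac{\mu(B_\epsilon(u))}{\mu(B_\epsilon(\hat u))}\le1\quad\text{for all }u\in X;
\]
\item[(3)] a \emph{generalized MAP (gMAP) estimate} if for every positive sequence $\epsilon_i\to0$ there are points $u_i\to\hat u$ with $\mu(B_{\epsilon_i}(u_i))/M^{\epsilon_i}\to1$.
\end{itemize}
\end{definition}

These notions are due to \cite{DLSV}, \cite{HB} and \cite{CHKP}, respectively. In (2) we use the global form of \cite{AKLS1,La}, whereas \cite{HB} restricts $u-\hat u$ to a dense subspace. A MAP estimate is both a wMAP and a gMAP estimate.

By a \emph{penalty} we mean a convex lower semicontinuous functional $J:X\to[0,\infty]$ whose domain $D(J)=\{J<\infty\}$ is not empty. We write $F=\Phi+J$. We say that $J$ is the \emph{Onsager--Machlup functional} of $\lambda$ if $D(J)\subset\supp(\lambda)$ and
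\[
\lim_{\epsilon\to0}\frac{\lambda(B_\epsilon(u))}{\lambda(B_\epsilon(v))}=\exp(J(v)-J(u))\quad\text{for all }u\in X,\ v\in D(J).
\]

\begin{definition}
A continuous potential $\Phi\ge0$ is \emph{admissible} for $J$ if $\Phi$ is convex, or $\Phi$ is uniformly continuous, or $J$ has compact sublevel sets.
\end{definition}

Bounded linear forward maps thus always give admissible potentials. If $J$ has compact sublevel sets, so do all continuous forward maps. For $L>0$ let
\[
J^L(u)=\inf_{v\in X}\{J(v)+L\norm{u-v}\}.
\]
This function is non-negative, convex and $L$-Lipschitz, and it increases pointwise to $J$ as $L\to\infty$.

\begin{lemma}\label{lem:inf}
If $\Phi$ is admissible, then $\inf(\Phi+J^L)\to\inf F$ as $L\to\infty$.
\end{lemma}

\begin{proof}
If $\Phi$ is convex, the Hahn--Banach theorem gives a continuous affine function $\ell$ with $J\ge\ell\ge\inf F-\Phi$. For large $L$ we have $J^L\ge\ell$, and the claim follows. In the other two cases suppose that the claim fails. Then there are $\delta>0$ and points $u_n,v_n$ with
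\[
\Phi(u_n)+J(v_n)+n\norm{u_n-v_n}\le\inf F-\delta .
\]
Hence $u_n-v_n\to0$ and $J(v_n)$ is bounded. In either case $\Phi(u_n)-\Phi(v_n)\to0$ along a subsequence. This gives $F(v_n)<\inf F$ for some $n$, which is absurd.
\end{proof}

A finite Borel measure $\lambda$ is \emph{convex} if
\[
\lambda(t\mathcal A+(1-t)\mathcal B)\ge\lambda(\mathcal A)^t\lambda(\mathcal B)^{1-t}
\]
for all compact sets $\mathcal A,\mathcal B$ and $0<t<1$. The inequality extends to open sets by regularity. We use the following standard facts; see \cite{Bor} and \cite[Section 4.3]{Bo10}. In $\R^n$ the convex measures are those with a log-concave density on an affine subspace. Convexity is preserved by products, continuous linear images and weak limits, and by multiplication with an integrable function $e^{-V}$, where $V$ is continuous and convex. Convex measures have finite moments. If $\lambda$ is convex and symmetric, the definition gives Anderson's inequality $\lambda(B_\epsilon(u))\le\lambda(B_\epsilon(0))$.

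We write $\Was$ for the quadratic Wasserstein distance and $\KL$ for the relative entropy, and we set $\Var(Y)=\expec|Y-\expec Y|^2$. These symbols are applied both to random vectors and to their laws. Clearly,
\begin{equation}\label{eq:varW}
\Var(Y)^{1/2}\le\Var(Y')^{1/2}+\Was(Y,Y').
\end{equation}
The next three inequalities are those of Pr\'ekopa--Leindler, Brascamp--Lieb and Talagrand; see \cite{BrLi,BoLe}.

\begin{proposition}\label{prop:known}
Let $\sigma\neq0$ be a convex measure on $\R^n$. Let $\tau>0$ and let $\nu$ be the probability measure proportional to $e^{-\tau|y|^2/2}\sigma(dy)$.
\begin{itemize}
\item[(i)] If continuous functions satisfy $g_0(y)+g_1(y')\le2g(\frac{y+y'}2)$ for all $y,y'$, then $\int e^{g_0}d\sigma\int e^{g_1}d\sigma\le(\int e^gd\sigma)^2$.
\item[(ii)] $\Var(\nu)\le n/\tau$.
\item[(iii)] $\Was(\nu',\nu)^2\le\frac2\tau\KL(\nu'\,|\,\nu)$ for every probability measure $\nu'$.
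\end{itemize}
\end{proposition}

Finally, the \emph{Kolmogorov width} of a bounded set $K\subset X$ is
\[
d_n(K)=\inf_{\dim V\le n}\ \sup_{u\in K}\dist(u,V),
\]
where $V$ runs over linear subspaces. It is non-increasing in $n$, so \eqref{eq:criterion} is equivalent to $\sum_j2^jd_{2^j}(K)^2<\infty$. Since $d_{n+1}(v+\theta K)\le\theta d_n(K)$ for $\theta>0$, the condition is invariant under translations and dilations. If $X$ is a Hilbert space and $K$ contains $2n$ orthogonal vectors of length $r$, then summing their squared distances to $V$ gives
\begin{equation}\label{eq:orth}
d_n(K)^2\ge r^2/2 .
\end{equation}

\section{Convex priors with prescribed MAP estimates}\label{sec:construction}

We obtain our priors by modifying a reference measure $\rho$, the law of an almost surely convergent series $Y=\sum_{i\ge1}Y_i$ of independent random vectors. We call $\rho$ a \emph{series prior} if the following assumptions hold.
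\begin{itemize}
\item[(A1)] There are bounded finite rank projections $Q_i$ on $X$ with $Q_iQ_j=0$ for $i\ne j$, whose ranges $X_i$ span a dense subspace.
\item[(A2)] $Y_i$ has a density on $X_i$ proportional to $e^{-W_i}$, where $W_i:X_i\to[0,\infty)$ is convex and even, and $W_i(0)=0$.
\item[(A3)] $\sum_iW_i(Y_i)=\infty$ almost surely.
\end{itemize}
We use the notation
\[
P_k=\sum_{i\le k}Q_i,\qquad S_k(u)=\sum_{i\le k}W_i(Q_iu),\qquad\rho_k=e^{S_k}\rho .
\]
The functions $S_k$ increase with $k$, and each is continuous and bounded on bounded sets. The measure $\rho$ is convex, being a weak limit of convex measures. It has full support, because $P_kY$ has a positive density on $P_kX$ and is independent of $Y-P_kY$, which tends to zero. Martingale convergence gives $\expec\norm{Y-P_kY}\to0$.

\begin{lemma}\label{lem:flat}
The measure $\rho_k$ is invariant under translations by $P_kX$, and $\rho_k(B_\epsilon(u))\le\rho_k(B_\epsilon(0))$ for all $u$ and $\epsilon$. If $U\ge0$ is continuous and $U+S_k$ is convex, then $e^{-U}\rho$ is convex.
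\end{lemma}

\begin{proof}
On $X=P_kX\oplus\ker P_k$, the measure $\rho_k$ is the product of a Lebesgue measure and the law of $Y-P_kY$. This gives the invariance. Its restriction to $\{\norm{P_ku}\le R\}$ is finite, symmetric and convex, so Anderson's inequality applies for large $R$. For the last claim, multiply this restriction by $e^{-U-S_k}$ and let $R\to\infty$.
\end{proof}

Let $E(\rho)$ be the set of all $h\in X$ such that
\begin{equation}\label{eq:E}
\lim_{k\to\infty}\ \liminf_{\epsilon\to0}\frac{\rho_k(B_\epsilon(h))}{\rho(B_\epsilon(0))}\ge1 .
\end{equation}

\begin{example}\label{ex:gauss}
The Besov priors of \cite{LSS} are series priors by their definition. So is every centred Gaussian measure $\gamma$ with full support. Indeed, choose $\ell_i\in X^*$ that form an orthonormal basis of the closure of $X^*$ in $L^2(\gamma)$, and let $e_i$ be the corresponding orthonormal basis of the Cameron--Martin space $H(\gamma)$. Then $u=\sum\ell_i(u)e_i$ almost surely \cite[Thm. 3.5.1]{Bo98}, and we take $Q_iu=\ell_i(u)e_i$ and $W_i(te_i)=t^2/2$. For $h\in H(\gamma)$, the Cameron--Martin formula and Jensen's inequality give
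\[
\gamma_k(B_\epsilon(h))=\gamma_k(B_\epsilon(h-P_kh))\ge\gamma(B_\epsilon(h-P_kh))\ge e^{-\frac12\norm{h-P_kh}_{H(\gamma)}^2}\gamma(B_\epsilon(0)).
\]
Hence $H(\gamma)\subset E(\gamma)$.
\end{example}

Now fix a series prior $\rho$, a penalty $J$ and $\eta\in(0,1)$. We first choose Lipschitz approximations of $J$. Say that a pair $(h,k)$, with $h\in X$ and $k\ge1$, has \emph{level} $n$ if
\[
\log k+\sup_{B_1(h)}S_k\le\log n .
\]
A pair of level $n$ has every higher level, and every pair has some level. Let $A_n$ be the set of all $h$ for which there is a $k$ such that $h\in P_kX$ and $(h,k)$ has level $n$. The sets $A_n\subset P_nX$ increase and have a dense union.

Pick $v_j\in D(J)$ such that the points $(v_j,J(v_j))$ are dense in the graph of $J$ over $D(J)$. Choose non-decreasing numbers $L_n\in[1,n]$ tending to infinity so slowly that $L_{n+1}\dist(v_j,A_n)\to0$ for every $j$. Put $J_n=J^{L_n}$. For every $u\in D(J)$ there are then points $h_n$, defined for large $n$, such that
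\begin{equation}\label{eq:recovery}
h_n\in A_n,\qquad h_n\to u,\qquad\limsup_{n\to\infty}J_{n+1}(h_n)\le J(u).
\end{equation}
To see this, note that $J_{n+1}(h)\le J(v_j)+L_{n+1}\norm{h-v_j}$. Consequently,
\[
\limsup_{n\to\infty}\inf_{h\in A_n}\big\{\norm{h-u}+(J_{n+1}(h)-J(u))_+\big\}\le\norm{v_j-u}+|J(v_j)-J(u)|
\]
for every $j$, so the left-hand side is zero.

Next we choose integers $k_n$ and radii $\epsilon_n$ inductively, starting from $k_0=0$ and $\epsilon_0=1$. By (A3) we can take $k_n>k_{n-1}$ so large that the function
\[
\Omega_n=\log n+J_n-S_{k_n}
\]
satisfies the first of the two conditions
\begin{equation}\label{eq:kn}
\rho(\Omega_n>0)\le\eta\,2^{-n}\rho(B_{\epsilon_{n-1}}(0)),\qquad L_n\expec\norm{Y-P_{k_n}Y}\le1/n .
\end{equation}
The second also holds for large $k_n$, and we impose it as well. Then we take any $\epsilon_n\in(0,\epsilon_{n-1}/2]$ so small that
\begin{equation}\label{eq:epsn}
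S_{k_n}\le1/n\quad\text{on }B_{\epsilon_n}(0).
\end{equation}
Our prior is
\begin{equation}\label{eq:lambda}
\lambda=Z_0^{-1}e^{-U}\rho,\qquad U=\lim_{N\to\infty}U_N,\qquad U_N=\max(0,\Omega_1,\dots,\Omega_N),
\end{equation}
where $Z_0$ is the normalizing constant.

\begin{lemma}\label{lem:lambda}
The measure $\lambda$ is convex and equivalent to $\rho$, and $|\lambda(\mathcal A)-\rho(\mathcal A)|\le\eta$ for every Borel set $\mathcal A$. If $(h,k)$ has level $N$, then
\begin{equation}\label{eq:UN}
U_N\le\log N+J_N-S_k\quad\text{on }B_1(h).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kn} we have $\rho(U>0)\le\eta$, and $U<\infty$ almost surely by the Borel--Cantelli lemma. Hence $\lambda$ is equivalent to $\rho$. Its density is at least one on $\{U=0\}$, which gives the bound by $\eta$. The function $U_N+S_{k_N}$ is the maximum of the convex functions $S_{k_N}$ and $\log n+J_n+(S_{k_N}-S_{k_n})$, $n\le N$. By Lemma \ref{lem:flat} the measures $e^{-U_N}\rho$ are convex, and so is their limit.

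On $B_1(h)$ we have $\log N-S_k\ge\log k\ge0$. Since $0\le J_n\le J_N$, the right-hand side of \eqref{eq:UN} dominates both $0$ and $\Omega_n$ for $n<k$. It dominates $\Omega_n$ for $k\le n\le N$ because then $S_{k_n}\ge S_k$.
\end{proof}

For $0<\epsilon\le\epsilon_1$ define $n=n(\epsilon)$ by $\epsilon_{n+1}<\epsilon\le\epsilon_n$, and put
\[
w(\epsilon)=\frac{\rho(B_\epsilon(0))}{nZ_0}.
\]
The next lemma shows that, at scale $\epsilon$, the prior behaves as if it had the density $e^{-J_n}$ with respect to a measure giving each ball the mass $w(\epsilon)$.

\begin{lemma}\label{lem:balls}
Let $n=n(\epsilon)$. For all $u\in X$ and all potentials $\Phi$,
\begin{equation}\label{eq:upper}
\frac1{w(\epsilon)}\int_{B_\epsilon(u)}e^{-\Phi}d\lambda\le\exp\Big(\frac1n-\inf_{B_\epsilon(u)}(\Phi+J_n)\Big).
\end{equation}
If $(h,k)$ has level $n$, then
\begin{equation}\label{eq:lower}
\frac{\lambda(B_\epsilon(h))}{w(\epsilon)}\ge\frac n{n+1}\,e^{-J_{n+1}(h)-(n+1)2^{-n}}\left(\frac{\rho_k(B_\epsilon(h))}{\rho(B_\epsilon(0))}-n2^{-n}\right).
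\end{equation}
\end{lemma}

\begin{proof}
Since $U\ge\Omega_n$, we have
\begin{equation}\label{eq:dominate}
\lambda\le(nZ_0)^{-1}e^{-J_n}\rho_{k_n}.
\end{equation}
Lemma \ref{lem:flat} and \eqref{eq:epsn} give $\rho_{k_n}(B_\epsilon(u))\le e^{1/n}\rho(B_\epsilon(0))$. This proves \eqref{eq:upper}.

Let $\mathcal N=\bigcup_{l\ge n+2}\{\Omega_l>0\}$. As $\epsilon>\epsilon_{n+1}$, \eqref{eq:kn} yields $\rho(\mathcal N)\le2^{-n}\rho(B_\epsilon(0))$. Outside $\mathcal N$ we have $U=U_{n+1}$. By \eqref{eq:UN} and $L_{n+1}\epsilon\le(n+1)2^{-n}$,
\[
\lambda(B_\epsilon(h))\ge\frac{e^{-J_{n+1}(h)-(n+1)2^{-n}}}{(n+1)Z_0}\,\rho_k(B_\epsilon(h)\setminus\mathcal N).
\]
Finally, $e^{S_k}\le n$ on $B_1(h)$, so that $\rho_k(B_\epsilon(h)\cap\mathcal N)\le n\rho(\mathcal N)$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:universal}
Let $J$ be a penalty on $X$, let $\rho$ be a series prior and let $0<\eta<1$. There is a convex prior $\lambda$, equivalent to $\rho$ and within total variation distance $\eta$ of it, with the following properties for every admissible $\Phi$.
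\begin{itemize}
\item[(1)] The gMAP estimates of the posterior \eqref{eq:posterior} are exactly the minimizers of $\Phi+J$.
\item[(2)] Every minimizer that lies in $E(\rho)$ is a MAP estimate.
\item[(3)] If $D(J)\subset E(\rho)$, then $J$ is the Onsager--Machlup functional of $\lambda$, and the MAP, wMAP and gMAP estimates all coincide with the minimizers of $\Phi+J$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\lambda$ from \eqref{eq:lambda} and denote the left-hand side of \eqref{eq:upper} by $b_\epsilon(u)$. It equals $\mu(B_\epsilon(u))$ up to a factor independent of $u$.

Suppose that $u_\epsilon\to u$ as $\epsilon\to0$, possibly along a sequence. In \eqref{eq:upper} bound $J_n$ from below by the continuous function $J_N$ with $N$ fixed. Letting $\epsilon\to0$ and then $N\to\infty$, we find
\begin{equation}\label{eq:limsup}
\limsup b_\epsilon(u_\epsilon)\le e^{-F(u)}.
\end{equation}
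Next let $u\in D(J)$ and take $h_n$ from \eqref{eq:recovery}. There is a $k$ such that $h_n\in P_kX$ and $(h_n,k)$ has level $n$. For this $k$ we have $\rho_k(B_\epsilon(h_n))=\rho_k(B_\epsilon(0))\ge\rho(B_\epsilon(0))$. Hence \eqref{eq:lower}, \eqref{eq:limsup} and the continuity of $\Phi$ give
\begin{equation}\label{eq:attained}
b_\epsilon(h_{n(\epsilon)})\to e^{-F(u)}.
\end{equation}
Combining this with \eqref{eq:upper} and Lemma \ref{lem:inf}, we obtain
\begin{equation}\label{eq:sup}
\sup_{u\in X}b_\epsilon(u)\to e^{-\inf F}>0 .
\end{equation}
By \eqref{eq:limsup} and \eqref{eq:sup} every gMAP estimate minimizes $F$. By \eqref{eq:attained} and \eqref{eq:sup} every minimizer is a gMAP estimate. This is (1).

Now let $u\in E(\rho)$. For fixed $k$ the pair $(u,k)$ has level $n(\epsilon)$ when $\epsilon$ is small. Apply \eqref{eq:lower} with $J_{n+1}(u)\le J(u)$, and let $\epsilon\to0$ and then $k\to\infty$. Together with \eqref{eq:limsup} this gives
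\begin{equation}\label{eq:pointwise}
b_\epsilon(u)\to e^{-F(u)},
\end{equation}
and (2) follows from \eqref{eq:sup}.

By \eqref{eq:limsup}, the limit \eqref{eq:pointwise} also holds for $u\notin D(J)$. Under the assumption of (3) it therefore holds on all of $X$. With $\Phi=0$ it identifies the Onsager--Machlup functional. For general $\Phi$ it shows that wMAP estimates minimize $F$. The rest of (3) follows from (1) and (2).
\end{proof}

Every separable Banach space carries a Gaussian measure with full support, so claim (1) applies to every penalty. By Example \ref{ex:gauss}, claim (3) applies whenever $D(J)$ lies in the Cameron--Martin space of such a measure.

The prior also has a consistent sequence of discretizations. Let $\lambda^N$ be the probability measure on $P_{k_N}X$ whose Lebesgue density is proportional to $\exp(-U_N-S_{k_N})$. It is convex. Let $\mu^N$ be the corresponding posterior.

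\begin{proposition}\label{prop:discrete}
Let $\Phi$ be admissible. Then $\mu^N\to\mu$ weakly, and the means of $\mu^N$ converge in $X$ to the mean of $\mu$. The density of $\mu^N$ attains its maximum. If $u_N$ is a maximizer, then every cluster point of $(u_N)$ minimizes $\Phi+J$. Moreover, $\Phi(u_N)$ is bounded and $\dist(u_N,\{J\le C\})\to0$ for some $C$.
\end{proposition}

\begin{proof}
The measure $\mu^N$ is the law of $P_{k_N}Y$ reweighted by $\exp(-U_N-\Phi)$. We have
\[
|U_N(P_{k_N}Y)-U_N(Y)|\le L_N\norm{Y-P_{k_N}Y},
\]
which tends to zero in mean by \eqref{eq:kn}. The weights are therefore bounded by one and converge in probability to $\exp(-U(Y)-\Phi(Y))$. Since $P_{k_N}Y\to Y$ in mean, the first two claims follow.

The density of $\mu^N$ is proportional to $\exp(-\Phi-I_N)$, where $I_N=U_N+S_{k_N}-\log N$. On $P_{k_N}X$ the function $\Phi+I_N$ is continuous and coercive, so it has minimizers $u_N$. We have $I_N\ge J_N$, with equality on $A_N\subset P_{k_N}X$ by \eqref{eq:UN}. Comparison with the points in \eqref{eq:recovery} gives
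\[
\limsup_{N\to\infty}(\Phi+J_N)(u_N)\le\inf F .
\]
A cluster point $u$ thus satisfies $(\Phi+J_l)(u)\le\inf F$ for every $l$, and so it minimizes $F$. The last assertion follows from the same bound, the definition of $J_N$ and $L_N\to\infty$.
\end{proof}

Helin and Burger \cite[Section 7]{HB} asked for a posterior that has only weak MAP estimates. Lie and Sullivan \cite{LiS} found a measure of this kind. Our construction gives one that is convex and equivalent to a Gaussian.

\begin{example}\label{ex:weak}
Let $\rho$ be Gaussian and choose $v$ with $S_k(v)\to\infty$. Set $J(tv)=1-t$ for $0\le t\le1$, and $J=\infty$ elsewhere. For $l>k$, Lemma \ref{lem:flat} gives
\[
\rho_k(B_\epsilon(tv))\le\exp\Big(\sup_{B_\epsilon(0)}S_l-\inf_{B_\epsilon(tv)}(S_l-S_k)\Big)\rho(B_\epsilon(0)).
\]
Here $S_l(tv)=t^2S_l(v)$. Taking first $l$ large and then $\epsilon_n$ small in the construction, we can therefore ensure that
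\[
\rho_{k_n}(B_\epsilon(tv))\le e^{-n}\rho(B_\epsilon(0))\quad\text{for }\epsilon\le\epsilon_n,\ 1/n\le t\le1 .
\]
By \eqref{eq:dominate} and \eqref{eq:limsup} we then have $b_\epsilon(u)\to0$ for all $u\ne0$, whereas $b_\epsilon(0)\to e^{-F(0)}>0$. Thus $0$ is the only wMAP estimate. If $\Phi$ is admissible and $\Phi(v)<\Phi(0)+1$, then $0$ is not a gMAP estimate. In that case no MAP estimate exists.
\end{example}

\section{Small balls and Kolmogorov widths}\label{sec:widths}

In this section and the next, $X$ is a Hilbert space. We show that a convex measure cannot have comparable small ball probabilities at all points of a large convex set. The main step is finite-dimensional.

Let $\sigma\ne0$ be a convex measure on $\R^{2n}$ and define
\[
f(x)=-\log\int e^{-|y-x|^2/2}\sigma(dy).
\]
Let $Y_x$ denote a random vector distributed as $y-x$ under the probability measure $e^{f(x)-|y-x|^2/2}\sigma(dy)$. The following lemma is an instance of Maurey's argument \cite{Ma}.

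\begin{lemma}\label{lem:maurey}
For all $x,x'\in\R^{2n}$ we have
\[
\Was(Y_x,Y_{x'})^2\le4\Big(f(x)+f(x')-2f\big(\tfrac{x+x'}2\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be bounded continuous functions with $\phi(z)+\psi(z')\le|z-z'|^2/4$. By the parallelogram law,
\[
\phi(z)-\tfrac12|z|^2+\psi(z')-\tfrac12|z'|^2\le-\big|\tfrac{z+z'}2\big|^2 .
\]
Put $z=y-x$ and $z'=y'-x'$. Proposition \ref{prop:known}(i) gives
\[
\expec e^{\phi(Y_x)}\,\expec e^{\psi(Y_{x'})}\le\exp\Big(f(x)+f(x')-2f\big(\tfrac{x+x'}2\big)\Big).
\]
By Jensen's inequality, $\expec\phi(Y_x)+\expec\psi(Y_{x'})$ is at most the exponent on the right. The claim follows by Kantorovich duality.
\end{proof}

We write $s_1(H)\ge s_2(H)\ge\dots$ for the singular values of a matrix $H$. The next lemma says that $f$ cannot be nearly constant on a large simplex unless the variance of $Y_0$ is proportional to the dimension.

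\begin{lemma}\label{lem:simplex}
Let $a\ge1$ and $\kappa=e^{-148a}$. Let $H$ be the matrix with columns $h_1,\dots,h_{2n}\in\R^{2n}$, and put $h_0=0$. Suppose that the oscillation of $f$ on the convex hull of $h_0,\dots,h_{2n}$ is at most $a$, and that
\begin{equation}\label{eq:smallvar}
\Var(Y_0)^{1/2}+\sqrt{8a}\le\kappa\sqrt n/4 .
\end{equation}
Then $s_{n+1}(H)\le6/\kappa$.
\end{lemma}

\begin{proof}
Let $\bar h$ be the average of $h_0,\dots,h_{2n}$ and write $Y=Y_{\bar h}$. Lemma \ref{lem:maurey} gives $\Was(Y,Y_{h_i})^2\le8a$ for all $i$. In particular, $\Var(Y)^{1/2}\le\kappa\sqrt n/4$ by \eqref{eq:varW}.

Let $G$ be an independent standard Gaussian vector. Completing the square shows that $Y_x+G$ has the density
\[
p_x(z)=(2\pi)^{-n}\exp\Big(f(x)-\tfrac14|z|^2-V(x+z/2)\Big),
\]
where
\[
V(v)=-\log\int e^{-|y-v|^2}\sigma(dy).
\]
The function $V$ is smooth, and it is convex by Proposition \ref{prop:known}(i). Put $Z=Y+G$ and $\xi=\nabla V(\bar h+Z/2)$. We shall see that $\xi$ is close to a Gaussian vector but has small inner products with the vectors $h_i-\bar h$.

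Given $Z$, the law of $\bar h+Y$ is proportional to $e^{-|y-\bar h-Z/2|^2}\sigma(dy)$. Differentiating $V$ therefore gives $\xi=Z-2\expec[Y|Z]$. Hence
\[
\xi+\expec Y-G=(Y-\expec[Y|Z])-(\expec[Y|Z]-\expec Y).
\]
The two terms on the right are orthogonal in $L^2$, so
\begin{equation}\label{eq:nearG}
\expec|\xi+\expec Y-G|^2=\Var(Y).
\end{equation}

Next consider $R_i=\log(p_{\bar h}(Z)/p_{h_i}(Z))$. The convexity of $V$ yields
\[
R_i=f(\bar h)-f(h_i)+V(h_i+Z/2)-V(\bar h+Z/2)\ge-a+\bra\xi,h_i-\bar h\cet .
\]
Relative entropy is jointly convex, and $\KL(y+G\,|\,y'+G)=|y-y'|^2/2$ for fixed $y,y'$. Averaging over an optimal coupling gives
\[
\expec R_i=\KL(Y+G\,|\,Y_{h_i}+G)\le\tfrac12\Was(Y,Y_{h_i})^2\le4a .
\]
Also $\expec(R_i)_-\le\expec e^{-R_i}=1$. It follows that $\expec\bra\xi,h_i-\bar h\cet_+\le6a$. The $2n+1$ numbers $\bra\xi,h_i-\bar h\cet$ sum to zero, so the sum of their absolute values is twice the sum of their positive parts. If $\widetilde H$ has the columns $h_i-\bar h$, $1\le i\le2n$, we conclude that
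\begin{equation}\label{eq:l1}
\expec\norm{\widetilde H^T\xi}_{\ell^1}\le12a(2n+1)\le36an .
\end{equation}

By \eqref{eq:nearG}, \eqref{eq:l1} and Markov's inequality, the event
\begin{equation}\label{eq:event}
\norm{\widetilde H^T\xi}_{\ell^1}\le144an,\qquad|\xi+\expec Y-G|\le\kappa\sqrt n/2
\end{equation}
has probability at least $1/2$. Round each coordinate of $\widetilde H^T\xi$ towards zero to obtain $q\in\Z^{2n}$. On the event \eqref{eq:event}, the number of possible values of $q$ is at most
\[
e^{144an}\Big(\sum_{k\in\Z}e^{-|k|}\Big)^{2n}\le e^{146an}.
\]
Put $s=s_n(\widetilde H)$, which we may assume to be positive. There is an orthogonal projection $\Pi$ of rank $n$ such that $|\widetilde H^T\zeta|\ge s|\Pi\zeta|$ for all $\zeta$. If two values $\zeta,\zeta'$ of $\xi$ produce the same $q$, then $|\widetilde H^T(\zeta-\zeta')|\le2\sqrt{2n}$, and so $|\Pi(\zeta-\zeta')|\le2\sqrt{2n}/s$. On the event \eqref{eq:event}, the vector $\Pi G$ therefore lies in a deterministic union of at most $e^{146an}$ closed balls of radius
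\[
r=\Big(\frac{2\sqrt2}s+\frac\kappa2\Big)\sqrt n .
\]
The unit ball of $\R^n$ has volume at most $(2\pi e/n)^{n/2}$. Hence each of these balls has standard Gaussian measure at most $(er^2/n)^{n/2}$, and
\[
\tfrac12\le e^{146an}(er^2/n)^{n/2}.
\]
This forces $r\ge\kappa\sqrt n$, that is, $s\le4\sqrt2/\kappa$. Since $H-\widetilde H$ has rank at most one, $s_{n+1}(H)\le s\le6/\kappa$.
\end{proof}

We now apply the lemma at all scales. The point is that the variances at different scales are controlled by a single telescoping sum.

\begin{theorem}\label{thm:widths}
Let $\mu$ be a convex probability measure on a separable Hilbert space, and let $K\subset\supp(\mu)$ be non-empty, closed, bounded and convex. If
\begin{equation}\label{eq:comparable}
\limsup_{\epsilon\to0}\frac{\mu(B_\epsilon(u))}{\mu(B_\epsilon(v))}<\infty\quad\text{for all }u,v\in K,
\end{equation}
then $\sum_nd_n(K)^2<\infty$.
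\end{theorem}

\begin{proof}
\emph{Step 1: a uniform bound.} For $\tau>0$ define the continuous function $f_\tau$ by
\[
e^{-f_\tau(x)}=\int_Xe^{-\tau\norm{u-x}^2/2}\mu(du)=\int_0^\infty\tau re^{-\tau r^2/2}\mu(B_r(x))\,dr .
\]
For fixed $u,v\in K$ the ratio in \eqref{eq:comparable} is bounded over all $\epsilon>0$, and so is its reciprocal. Hence $\sup_\tau|f_\tau(u)-f_\tau(v)|<\infty$. Fix $v\in K$. The closed sets
\[
\{u\in K:\ \sup\nolimits_\tau|f_\tau(u)-f_\tau(v)|\le l\},\qquad l=1,2,\dots,
\]
cover $K$. By Baire's theorem one of them has non-empty interior in $K$. Since $K$ is bounded and convex, this set contains a homothetic copy of $K$. We replace $K$ by that copy and translate both $K$ and $\mu$. Thus we may assume that $0\in K$ and that every $f_\tau$ has oscillation at most $a$ on $K$, for some $a\ge1$.

\emph{Step 2: comparison of scales.} Let $\kappa=e^{-148a}$, $\Lambda=128/\kappa^2$ and $\tau_j=\Lambda^j$ for $j\ge0$. Let $\nu_j$ be the probability measure proportional to $e^{-\tau_j\norm u^2/2}\mu(du)$, and put
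\[
\theta_j=\int\norm u^2d\nu_j-\int\norm u^2d\nu_{j+1}.
\]
Since $\log(d\nu_j/d\nu_{j+1})$ equals $\frac12(\tau_{j+1}-\tau_j)\norm u^2$ plus a constant,
\begin{equation}\label{eq:symKL}
\KL(\nu_j\,|\,\nu_{j+1})+\KL(\nu_{j+1}\,|\,\nu_j)=\tfrac12(\tau_{j+1}-\tau_j)\theta_j .
\end{equation}
Thus $\theta_j\ge0$, and $\sum_j\theta_j\le\int\norm u^2d\nu_0<\infty$.

Take any $h_1,\dots,h_{2n}\in K$. Let $P$ be the orthogonal projection onto a $2n$-dimensional subspace containing them, which we identify with $\R^{2n}$. The image measure $P\nu_j$ is proportional to $e^{-\tau_j|y|^2/2}$ times a convex measure, namely the image of $e^{-\tau_j\norm{u-Pu}^2/2}\mu(du)$ under $P$. Relative entropy does not increase under $P$. Hence Proposition \ref{prop:known}(iii) and \eqref{eq:symKL} give $\Was(P\nu_j,P\nu_{j+1})^2\le\theta_j$. By \eqref{eq:varW} and Proposition \ref{prop:known}(ii),
\begin{equation}\label{eq:varbound}
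\big(\tau_j\Var(P\nu_j)\big)^{1/2}\le\sqrt{2n/\Lambda}+\sqrt{\tau_j\theta_j}=\kappa\sqrt n/8+\sqrt{\tau_j\theta_j}.
\end{equation}

\emph{Step 3: singular values.} Let $\sigma$ be the image of $e^{-\tau_j\norm{u-Pu}^2/2}\mu(du)$ under $\sqrt{\tau_j}P$. In the notation of Lemma \ref{lem:simplex} we have $f(\sqrt{\tau_j}x)=f_{\tau_j}(x)$ for $x\in PX$, and $\Var(Y_0)=\tau_j\Var(P\nu_j)$. By \eqref{eq:varbound}, condition \eqref{eq:smallvar} holds whenever
\[
n\ge N_j:=1024\,a\kappa^{-2}(1+j+\tau_j\theta_j).
\]
Let $t_n$ be the supremum of $s_{n+1}(H)$ over all $H=(h_1,\dots,h_{2n})$ with columns in $K$. It is finite because $K$ is bounded. Lemma \ref{lem:simplex}, applied to the points $\sqrt{\tau_j}h_i$, shows that
\[
t_n^2\le36\kappa^{-2}\tau_j^{-1}\quad\text{if }n\ge N_j .
\]
Let $\mathcal D=\{1,2,4,\dots\}$. For $n\in\mathcal D$ with $n\ge N_0$, let $j$ be the first index with $N_j>n$. Then $n\ge N_{j-1}$, and so $t_n^2\le36\kappa^{-2}\Lambda/\tau_j$. The elements of $\mathcal D$ below $N_j$ sum to at most $2N_j$. Therefore
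\begin{equation}\label{eq:tn}
\sum_{n\in\mathcal D,\ n\ge N_0}nt_n^2\le72\kappa^{-2}\Lambda\sum_{j\ge1}\frac{N_j}{\tau_j}<\infty,
\end{equation}
where we used $\sum_j\theta_j<\infty$.

\emph{Step 4: widths.} Let $D_n$ be the supremum of the $n$-dimensional volumes of parallelepipeds spanned by $n$ vectors of $K$, with $D_0=1$. Put $v_n=D_n^{1/n}$. Adding one vector at a time gives $D_{k+1}\ge D_kd_k(K)$, and hence $d_n(K)\le v_n$.

Let $H$ have $2n$ columns in $K$. The sum of the principal $n\times n$ minors of $H^TH$ is the $n$th elementary symmetric function of the numbers $s_k(H)^2$. Each minor is at most $D_n^2$, so that $\prod_{k\le n}s_k(H)^2\le4^nD_n^2$. The other $n$ singular values are at most $t_n$. Thus $D_{2n}\le2^nD_nt_n^n$, that is, $v_{2n}^2\le2v_nt_n$. It follows that
\[
2n\,v_{2n}^2\le4n\,v_nt_n\le\tfrac12n\,v_n^2+8n\,t_n^2 .
\]
Summing over initial segments of $\mathcal D$ and using \eqref{eq:tn}, we obtain
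\[
\sum_{n\in\mathcal D}n\,d_n(K)^2\le\sum_{n\in\mathcal D}n\,v_n^2\le2v_1^2+16\sum_{n\in\mathcal D}n\,t_n^2<\infty .\qedhere
\]
\end{proof}

\section{Characterization in Hilbert spaces}\label{sec:hilbert}

For the converse of Theorem \ref{thm:widths} we need a series prior with $K\subset E(\rho)$. Gaussian measures do not always suffice; see Remark \ref{rem:notgauss}. We use blocks whose densities are constant on a large ball.

\begin{proposition}\label{prop:base}
Let $K$ be a bounded subset of a Hilbert space $X$ with $\sum_nd_n(K)^2<\infty$. Then there is a series prior $\rho$ such that $E(\rho)$ contains the linear span of $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the measure.} Fix an orthonormal basis $(e_i)$. Choose subspaces $\{0\}=V_0\subset V_1\subset\dots$ with $\dim V_i=2^{i+2}$ and $e_i\in V_i$ for $i\ge1$, such that
\[
\sup_{u\in K}\dist(u,V_i)\le d_{2^i}(K)+2^{-i}.
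\]
Let $Q_i$ be the orthogonal projection onto $X_i=V_i\ominus V_{i-1}$. The dimension $n_i$ of $X_i$ satisfies $2^i\le n_i\le2^{i+2}$. The numbers $r_i=\sup_{u\in K}\dist(u,V_{i-1})$ satisfy $\sum2^ir_i^2<\infty$. Choose $c_i>0$ with $r_i=o(c_i)$ and $\sum2^ic_i^2<\infty$, and put $a_i^2=\sum_{l\ge i}c_l^2$. Then $a_i$ decreases to zero, $\sum n_ia_i^2<\infty$, and every $h$ in the span of $K$ satisfies
\begin{equation}\label{eq:tail}
\norm{h-P_{i-1}h}=o(a_i).
\end{equation}
We define
\[
R_i=a_i\sqrt{n_i},\qquad W_i(y)=\frac{n_i}2\Big(\frac{\norm y}{R_i}-1\Big)_+ ,
\]
and take independent $Y_i$ as in (A2). The density of $T=\norm{Y_i}/R_i$ is proportional to $t^{n_i-1}\exp(-\frac{n_i}2(t-1)_+)$. Integration by parts gives
\[
(n_i+l)\,\expec T^l=\frac{n_i}2\,\expec\big[T^{l+1}1_{\{T>1\}}\big],\qquad l=0,1 .
\]
The case $l=0$ yields $\expec(T-1)_+\ge1$ and $\expec T\le3$. The case $l=1$ then yields $\expec T^2\le13$. Hence $\sum\expec\norm{Y_i}^2\le13\sum n_ia_i^2<\infty$, and the orthogonal series $\sum Y_i$ converges almost surely. By the Paley--Zygmund inequality, $(T-1)_+\ge1/2$ with probability at least $1/52$. Now (A3) follows from the Borel--Cantelli lemma. Thus the law $\rho$ of the sum is a series prior.

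\emph{Step 2: choice of a cut-off.} Let $h$ satisfy \eqref{eq:tail} and let $\eta>0$. Take $k$ so large that $\norm{Q_ih}\le R_i/2$ for all $i>k$. Put $\Gamma(s)=\rho(\norm y^2<s)$. The function $r\mapsto\log\rho(B_r(0))$ is concave and non-decreasing, so $\log\Gamma$ is concave and continuous on $(0,\infty)$. Also $\Gamma(0+)=0$. For each $\epsilon>0$ there is therefore a $\delta\in(0,\epsilon^2)$ such that $s=\epsilon^2-\delta$ satisfies $\Gamma(s)=e^{-\eta}\Gamma(\epsilon^2)$. By concavity,
\begin{equation}\label{eq:hazard}
\Gamma(s-x)\le e^{-\eta x/\delta}\,\Gamma(s)\quad\text{for all }x\ge0 .
\end{equation}
Let $\rho'$ be $\rho$ conditioned on $\{\norm y^2<s\}$. Let $j$ be the first index with $a_j^2<8\delta/\eta$, and put $g=h-P_{j-1}h$. As $\epsilon\to0$ we have $j\to\infty$, and $\norm g^2=o(\delta)$ by \eqref{eq:tail}. We assume that $j>k$.

\emph{Step 3: the blocks below $j$.} Let $i<j$. On the set $\{\norm{Q_iy}>R_i/2\}$, replace $Q_iy$ by $Q_iy/2$. This map has Jacobian $2^{-n_i}$, does not increase $W_i$, and lowers $\norm y^2$ by at least $3R_i^2/16\ge3n_i\delta/(2\eta)$. By \eqref{eq:hazard},
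\begin{equation}\label{eq:head}
\rho'(\norm{Q_iy}>R_i/2)\le2^{n_i}\frac{\Gamma(s-3R_i^2/16)}{\Gamma(s)}\le(2e^{-3/2})^{n_i}\le2^{-i}.
\end{equation}

\emph{Step 4: the remaining blocks.} The conditional probability of $\{\norm Y^2<s\}$ given $\norm{Y_i}$ is a non-increasing function of $\norm{Y_i}$. By Chebyshev's association inequality,
\[
\int\norm{Q_iy}^2d\rho'\le\expec\norm{Y_i}^2\le13n_ia_i^2 .
\]
Since $\rho'$ is invariant under orthogonal transformations of each block,
\[
\int\bra y,g\cet^2d\rho'=\sum_{i\ge j}\frac{\norm{Q_ig}^2}{n_i}\int\norm{Q_iy}^2d\rho'\le13a_j^2\norm g^2=o(\delta^2).
\]
Together with \eqref{eq:head}, this shows that the set
\[
\mathcal A=\big\{y:\ \norm y^2<s,\ \ \norm g^2-2\bra y,g\cet\le\delta,\ \ \norm{Q_iy}\le R_i/2\text{ for }k<i<j\big\}
\]
satisfies $\rho'(\mathcal A)\ge1-2^{-k}-o(1)$.

\emph{Step 5: translation.} If $y\in\mathcal A$, then $\norm{y-g}<\epsilon$. Thus $\mathcal A+P_{j-1}h\subset B_\epsilon(h)$. The function $S_{j-1}-S_k$ vanishes on both $\mathcal A$ and $\mathcal A+P_{j-1}h$. On these sets $\rho_k$ therefore agrees with $\rho_{j-1}$, which is invariant under the translation by $P_{j-1}h$. Consequently,
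\[
\rho_k(B_\epsilon(h))\ge\rho_k(\mathcal A)\ge\rho(\mathcal A)\ge e^{-\eta}\big(1-2^{-k}-o(1)\big)\rho(B_\epsilon(0)).
\]
Letting $\epsilon\to0$, $k\to\infty$ and $\eta\to0$, in this order, gives \eqref{eq:E}.
\end{proof}

We arrive at the second main result.

\begin{theorem}\label{thm:main}
Let $J$ be a penalty on a separable Hilbert space $X$. Fix any $t>\inf_u(J(u)+\norm u)$ and put
\[
K=\{u\in X:\ J(u)+\norm u\le t\}.
\]
The following claims are equivalent.
\begin{itemize}
\item[(i)] $\sum_nd_n(K)^2<\infty$.
\item[(ii)] $J$ is the Onsager--Machlup functional of a convex prior.
\item[(iii)] There is a convex prior with full support such that, for every admissible $\Phi$, the MAP, wMAP and gMAP estimates all coincide with the minimizers of $\Phi+J$.
\item[(iv)] There is a convex prior such that, for every bounded uniformly continuous $\Phi\ge0$, each minimizer of $\Phi+J$ is a wMAP estimate.
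\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and choose $u_0$ with $J(u_0)+\norm{u_0}<t$. If $u\in D(J)$, then $u_0+\theta(u-u_0)\in K$ for small $\theta>0$ by convexity. So $D(J)$ lies in the span of $K$. Proposition \ref{prop:base} and Theorem \ref{thm:universal}(3) give (ii) and (iii), with the same prior. Clearly (iii) implies (iv).

The set $K\subset D(J)$ is non-empty, closed, bounded and convex. Hence (ii) implies (i) by Theorem \ref{thm:widths}.

Finally, assume (iv) with the prior $\lambda$, and let $v\in K$. The function
\[
\omega(r)=\sup_{\norm{u-v}\le r}\big(J(v)-J(u)\big),\qquad r\ge0,
\]
is non-negative, bounded and non-decreasing. By lower semicontinuity, $\omega(0+)=\omega(0)=0$. The function $\tilde\omega(r)=\int_1^2\omega(\theta r)\,d\theta$ dominates $\omega$ and vanishes at zero. It is continuous, bounded and monotone, and hence uniformly continuous. For $\Phi(u)=\tilde\omega(\norm{u-v})$ the point $v$ minimizes $\Phi+J$, so it is a wMAP estimate. It follows that $v\in\supp(\lambda)$ and
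\[
\limsup_{\epsilon\to0}\frac{\lambda(B_\epsilon(u))}{\lambda(B_\epsilon(v))}\le e^{\Phi(u)}<\infty\quad\text{for all }u\in X .
\]
Theorem \ref{thm:widths} again gives (i).
\end{proof}

The MAP estimates of a convex measure form a convex set \cite[Section 3]{HB}. We can now say which closed bounded convex sets occur.

\begin{corollary}\label{cor:sets}
A non-empty closed bounded convex set $K\subset X$ is the set of MAP estimates of some convex probability measure if and only if it satisfies \eqref{eq:criterion}. If \eqref{eq:criterion} fails, there is no convex probability measure for which all points of $K$ are wMAP estimates.
\end{corollary}

\begin{proof}
If \eqref{eq:criterion} holds, apply Theorem \ref{thm:main} with $\Phi=0$ and with $J=0$ on $K$, $J=\infty$ elsewhere. If all points of $K$ are wMAP estimates, then Theorem \ref{thm:widths} applies.
\end{proof}

\begin{remark}\label{rem:notgauss}
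Condition \eqref{eq:criterion} does not force $K$ to lie in a Cameron--Martin space. Let $Q_j$ project onto mutually orthogonal subspaces of dimension $2^j$ that span $X$, and let
\[
K=\{u:\ \norm{Q_ju}\le2^{-j/2}/j\ \text{ for all }j\ge1\}.
\]
Then $d_{2^j}(K)^2=O(2^{-j}j^{-2})$, so \eqref{eq:criterion} holds. If $K$ were contained in $H(\gamma)$ for a Gaussian $\gamma$, it would be bounded there by Baire's theorem. This would give $\sup_{u\in K}\bra u,x\cet^2\le\bra Cx,x\cet$ with a trace class operator $C$. Average over vectors $x$ whose coordinates are independent random signs in the first $N$ blocks and zero elsewhere. We get $(\sum_{j\le N}1/j)^2\le\operatorname{tr}C$ for all $N$, which is impossible.
\end{remark}

\section{Example 1: Besov penalty}\label{sec:besov}

Let $(\psi_\ell)$ be a sufficiently regular orthonormal wavelet basis of $L^2(\T^d)$. As in \cite{LSS,HB}, we consider for $u=\sum c_\ell\psi_\ell$ and $1\le p<\infty$ the penalty
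\[
J(u)=\norm u_{B^s_p}^p=\sum_{\ell=1}^\infty\ell^{p(\frac sd+\frac12)-1}|c_\ell|^p .
\]

\begin{proposition}
On the Sobolev space $X=H^t(\T^d)$, the penalty $J$ has the equivalent properties of Theorem \ref{thm:main} if and only if
\[
t<s-\frac d{\min(p,2)} .
\]
\end{proposition}

\begin{proof}
Condition \eqref{eq:criterion} is unaffected by an equivalent norm. We may thus identify $X$ with $\ell^2$ through $x_\ell=\ell^{t/d}c_\ell$. Then
\[
J=\sum_\ell|x_\ell/\sigma_\ell|^p,\qquad\sigma_\ell=\ell^{\frac{t-s}d-\frac12+\frac1p}.
\]
Put $\alpha=\frac{s-t}d-(\frac1p-\frac12)_+$ and $K=\{J+\norm\cdot\le2\}$. We have to show that \eqref{eq:criterion} holds exactly when $\alpha>1/2$.

If $\alpha>0$, truncation after $n$ coordinates gives $d_n(K)=O(n^{-\alpha})$. This uses the embedding $\ell^p\subset\ell^2$ for $p\le2$ and H\"older's inequality for $p>2$.

Conversely, let $n$ be a power of two. Then $K$ contains $2n$ orthogonal vectors of length $c\min(1,n^{-\alpha})$ supported in $2n<\ell\le4n$, with $c>0$ independent of $n$. For $p\le2$ take multiples of the coordinate vectors, and for $p>2$ take multiples of the rows of a Hadamard matrix. By \eqref{eq:orth}, the series in \eqref{eq:criterion} diverges when $\alpha\le1/2$.
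\end{proof}

The $B^s_p$ prior lives on $H^t$ exactly when $\sum\sigma_\ell^2<\infty$, that is, when $t<s-d/p$. For $p\le2$, therefore, no convex prior realizes the Besov penalty on a smoother Sobolev space than those carrying the Besov prior. For $p>2$ and $s-d/2\le t<s-d/p$, the Besov prior is a measure on $H^t$. Yet neither it nor any other convex prior on that space has the Onsager--Machlup functional $J$.

\section{Example 2: Total variation penalty}\label{sec:tv}

Let $X=L^p((0,1)^d)$ with $1\le p<\infty$, and let $J=\TV$ be the total variation. For a bounded linear map $A:X\to\R^M$ we obtain the functional of Rudin, Osher and Fatemi \cite{ROF},
\begin{equation}\label{eq:rof}
F_{TV}(u)=\tfrac12|Au-m|^2+\TV(u).
\end{equation}

\begin{corollary}\label{cor:tv}
There is a convex prior on $X$ whose gMAP estimates are exactly the minimizers of \eqref{eq:rof}, for all $A$ and $m$. It has finite-dimensional convex discretizations whose posteriors and CM estimates converge to those of the infinite-dimensional model. If $p(d-1)<d$ and $A1\ne0$, the discrete MAP estimates form a relatively compact sequence, and all its cluster points minimize \eqref{eq:rof}.
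\end{corollary}

\begin{proof}
Only the compactness is not contained in Theorem \ref{thm:universal} and Proposition \ref{prop:discrete}. The latter provides points $u_N'$ with $\norm{u_N-u_N'}\to0$ for which $\TV(u_N')$ and $|Au_N'|$ are bounded. By the Poincar\'e inequality and $A1\ne0$, the sequence $(u_N')$ is bounded in $BV$. This space embeds compactly in $L^p$.
\end{proof}

There is no conflict with \cite{LS04}, because our discretizations are not the usual discrete total variation priors. Suppose that the reference measure $\rho$ is Gaussian. As $\eta\to0$, the density $d\lambda/d\rho$ stays bounded and tends to one in measure. For fixed $A$ and $m$ the CM estimate then tends to the linear Gaussian estimate, while the gMAP estimates remain the minimizers of \eqref{eq:rof}.

In $L^2$ one cannot replace gMAP estimates by MAP estimates in Corollary \ref{cor:tv}. This fails already for a single linear measurement.

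\begin{proposition}
Let $X=L^2((0,1)^d)$ with $d\ge1$. There are $A\in X^*$ and $m\in\R$ such that, for every convex prior, some minimizer of \eqref{eq:rof} is not a wMAP estimate.
\end{proposition}

\begin{proof}
Take $z\in C_0^\infty(0,1)$ with $0\le z\le1$ and $z=1$ on $[\frac13,\frac23]$. Let $Au=-\int u(x)z'(x_1)\,dx$ and $m=2$. Since $|Au|\le\TV(u)$, we have
\[
F_{TV}(u)\ge\tfrac12(Au-2)^2+|Au|\ge\tfrac32 .
\]
Equality holds for each step function $\chi_r=1_{\{x_1>r\}}$ with $\frac13\le r\le\frac23$, because $A\chi_r=\TV(\chi_r)=1$. The closed convex hull $K$ of these functions therefore consists of minimizers.

Take $2n+1$ equally spaced values of $r$ from $\frac13$ to $\frac23$. The consecutive differences of the $\chi_r$ are $2n$ orthogonal elements of $K-K$ with squared norm $1/(6n)$. By \eqref{eq:orth},
\[
4d_n(K)^2\ge d_n(K-K)^2\ge\frac1{12n}.
\]
So \eqref{eq:criterion} fails. The posterior of a convex prior is convex in this problem, and Corollary \ref{cor:sets} gives the claim.
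\end{proof}

\section{Discussion and Conclusions}

We have determined when convex regularization is MAP estimation under a convex prior. If the centres of the small balls may move, this is always the case, in every separable Banach space. If the centres are fixed and the space is Hilbert, it is the case exactly under the width condition \eqref{eq:criterion}. For total variation on $L^2$ the two answers differ.

The construction also limits what a MAP estimate says about the posterior. Every total variation neighbourhood of a Gaussian prior contains convex priors for all convex penalties. Log-concavity alone thus does not tie the MAP estimate to the bulk of the posterior. Any such conclusion needs further structure, such as a product form or the regularity of logarithmic derivatives assumed in \cite{HB}.

Three questions remain open here. Firstly, in a general Banach space Theorem \ref{thm:universal}(3) gives only a sufficient condition for MAP estimates with fixed centres. Our proof of necessity uses the Hilbert norm, and the correct criterion in $L^p$ is unknown to us. Secondly, that proof uses the convexity of the prior, and we make no claim of necessity for other priors. Thirdly, the integers $k_n$ in \eqref{eq:kn} may grow very quickly, so the discretizations in Proposition \ref{prop:discrete} are not meant for computation. It would be useful to find priors with the same properties that can be sampled efficiently.

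\end{document}
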